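\documentclass[a4paper,12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{assumption}{Assumption}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\h}{\mathcal{H}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}

\title{\textbf{Regularity and fractal dimension of the attractor for a beam model with degenerate nonlocal strong damping}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the global attractor $\A$ of the hinged beam equation $u_{tt}-\kappa\Delta u+\Delta^2u-\gamma(\|\Delta u\|^2+\|u_t\|^2)^q\Delta u_t+f(u)=0$ in space dimension at most four. Yan and Zhong proved that $\A$ is compact in $\h_{1/q}$ and asked whether its fractal dimension is finite. We raise the regularity to $\h_\sigma$ for all $\sigma<2/q$, and we show that the answer to their question is negative in general. Let $\Lambda_1$ be the first eigenvalue of $\Delta^2-\kappa\Delta$. If $f'(0)\geq-\Lambda_1$ and $f'(s)-f'(0)=O(|s|^{4q})$, then the dimension is finite. If this bound is relaxed by any factor tending to infinity as $s\to0$, then the dimension can be infinite, even on an interval and with $f\in C^2$. When $-f'(0)$ is not an eigenvalue, the bound $O(|s|^{2q})$ suffices for finiteness.
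\end{abstract}

\section{Introduction}
We are concerned with the size of the global attractor of the equation
\begin{equation}\label{1-1}
u_{tt}-\kappa\Delta u+\Delta^2u-\gamma(\|\Delta u\|^2+\|u_t\|^2)^q\Delta u_t+f(u)=0\quad\text{in }\Omega\times\mathbb R^+.
\end{equation}
Here $\Omega\subset\mathbb R^d$, $d\le4$, is a smooth bounded connected domain, $\kappa\ge0$, $\gamma>0$, $q\ge1$, and $\|\cdot\|$ is the $L^2$-norm. The equation is supplemented with initial data and hinged boundary conditions:
\begin{equation}\label{1-2}
(u,u_t)|_{t=0}=(u_0,u_1),\qquad u|_{\partial\Omega}=\Delta u|_{\partial\Omega}=0.
\end{equation}

This damping goes back to the flight structure models of Balakrishnan and Taylor \cite{BT}. Jorge Silva, Narciso and Vicente \cite{SNV} obtained regular solutions and their polynomial decay. For a strictly positive damping coefficient, Sun and Yang \cite{SY} constructed finite-dimensional strong attractors. The coefficient in \eqref{1-1} vanishes at the origin of the phase space, and this case was treated by Yan and Zhong \cite{YZ}. They proved well-posedness in the energy space $\h$ and found a global attractor $\A$ which is compact and attracting in the smaller space $\h_{1/q}$. In \cite[Remark 5.9]{YZ} they left open whether $\A$ has finite fractal dimension.

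The closest later result is due to Tang, Yan, Xu and Zhong \cite{TYXZ}. It concerns the weakly damped wave equation
\[
u_{tt}-\Delta u+(\|\nabla u\|^p+\|u_t\|^p)u_t+f(u)=0,\qquad 1<p<2.
\]
They proved finite dimensionality when $f'(s)-f'(0)=o(|s|^p)$ and $f'(0)>-(1-\frac p4)\mu_1$, where $\mu_1$ is the first eigenvalue of $-\Delta$. In their setting the origin is locally attracting. For other degenerate nonlocal dampings, \cite{GSNV,LLN,SCN} bound the Kolmogorov entropy of the attractor, and obtain finite dimension in the non-degenerate case. Infinite-dimensional attractors are known for degenerate parabolic equations \cite{EZ}, where they come from an instability in infinitely many directions. That mechanism is absent from \eqref{1-1}, since $f'$ is bounded below. To our knowledge, neither finite nor infinite dimensionality has been established for \eqref{1-1} when $\A\neq\{0\}$.

Let $\Lambda_1<\Lambda_2\le\cdots$ be the eigenvalues of $\Delta^2-\kappa\Delta$. Our first result is that, under the hypotheses of \cite{YZ}, $\A$ is bounded in $\h_\sigma$ for every $\sigma<2/q$; see Theorem \ref{reg}.

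Our second result is that $\A$ is compact and of finite fractal dimension in every $\h_\sigma$, $\sigma<3$, in each of the following cases; see Theorem \ref{finite}.
\begin{itemize}
\item[(a)] $-f'(0)\notin\{\Lambda_j\}$, and $f'(s)-f'(0)=O(|s|^{2q})$ as $s\to0$.
\item[(b)] $f'(0)\ge-\Lambda_1$, and $f'(s)-f'(0)=O(|s|^{4q})$ as $s\to0$.
\end{itemize}
The origin may be a saddle or a limit of equilibria. For instance, (a) covers $q=1$ and $f(s)=s^3-\lambda s$ for every $\lambda\notin\{\Lambda_j\}$.

Our third result answers the question of \cite{YZ} in the negative and shows that (b) is sharp. For any function $\Theta$ with $\Theta(s)\to\infty$ as $s\downarrow0$, there is an admissible $f\in C^2$ with $f'(0)=-\Lambda_1$ and $|f'(s)-f'(0)|\le\Theta(|s|)|s|^{4q}$ near $0$ whose attractor has infinite fractal dimension; see Theorem \ref{infinite}. In this example the first mode travels along an infinite chain of saddles issuing from the origin. The time spent near each saddle can be chosen freely, and it is recorded in the amplitude of a weakly damped higher mode.

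Several ideas are borrowed. The upper bounds use the squeezing method of Ladyzhenskaya \cite{L}, a perturbed energy of the kind used in \cite{HJ}, and, in case (a), the separation of a neighbourhood of the origin as in \cite{TYXZ}. The example is modelled on Arnold's transition chains and the associated Melnikov computation \cite{Ar}. That intersections of stable and unstable manifolds may raise the fractal dimension in a gradient system is pointed out in \cite[Section 6]{IKZ}.

Section 2 fixes the setting and Section 3 deals with regularity. Finite dimensionality is proved in Section 4, and the example is constructed in Section 5.

\section{Preliminaries}
Let $B=-\Delta$ with the Dirichlet condition, and let $Be_j=\mu_je_j$, $0<\mu_1<\mu_2\le\cdots$. Thus $\Lambda_j=\mu_j^2+\kappa\mu_j$. Let $P_N$ be the orthogonal projector onto $e_1,\dots,e_N$ and $Q_N=I-P_N$; both act componentwise on pairs. We put
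\[
V_s=D(B^{s/2}),\qquad \|u\|_s=\|B^{s/2}u\|,\qquad \h_s=V_{2+s}\times V_s,\qquad \h=\h_0 .
\]
For a pair $\xi$, $\|\xi\|$ is its norm in $\h$. The fractal dimension of a set $X$ is
\[
\dim_fX=\limsup_{\eps\to0}\frac{\log N_\eps(X)}{\log(1/\eps)},
\]
where $N_\eps(X)$ is the least number of sets of diameter at most $\eps$ covering $X$. The following hypothesis, which is that of \cite{YZ} for $d\le4$, is in force throughout.

\begin{assumption}\label{A1}
$f\in C^1(\mathbb R)$, $f(0)=0$, $|f'(s)|\le C(1+|s|^p)$ for some $p\geq1$, and $\liminf_{|s|\to\infty}f'(s)>-\mu_1^2$.
\end{assumption}

\begin{thm}[{\cite[Sections 3--5]{YZ}}]\label{known}
Problem \eqref{1-1}--\eqref{1-2} generates a semigroup $S(t)$ on $\h$, jointly continuous in time and data. The energy
\[
E=\tfrac12\|(u,u_t)\|^2+\tfrac\kappa2\|u\|_1^2+\int_\Omega\int_0^uf(s)\,ds\,dx
\]
is absolutely continuous along solutions, with $\dot E=-\gamma\|(u,u_t)\|^{2q}\|u_t\|_1^2$. There is a global attractor $\A$, which is compact in $\h_{1/q}$ and attracts bounded subsets of $\h$ in that norm.
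\end{thm}

For a solution $\xi=(u,u_t)$ we write
\[
\rho=\|\xi\|,\qquad a=\gamma\rho^{2q},\qquad \tau(t)=\int_0^ta(s)\,ds .
\]
Set $g(s)=f(s)-f'(0)s$ and $L=B^2+\kappa B+f'(0)$. The eigenvalues of $L$ are $\ell_j=\Lambda_j+f'(0)$, and the equation becomes
\begin{equation}\label{eq}
u_{tt}+Lu+aBu_t+g(u)=0 .
\end{equation}
In Sections 3 and 4, a \emph{trajectory} is a complete solution lying in $\A$, and constants do not depend on it. Every point of $\A$ lies on a trajectory, and the energy identity gives
\begin{equation}\label{diss}
\int_{\mathbb R}a\|u_t\|_1^2\,dt\le C .
\end{equation}

Since $d\le4$, $V_2$ embeds into $W^{1,4}$ and into every $L^r$, $r<\infty$. Put $m=2q$ in case (a) and $m=4q$ in case (b). In either case $|g'(s)|\le C(|s|^m+|s|^{m+p})$, so on bounded subsets of $V_2$,
\begin{equation}\label{g}
\|g(u)-g(\bar u)\|\le C(\|u\|_2+\|\bar u\|_2)^m\|u-\bar u\|_2,\qquad \|g(u)\|_1\le C\|u\|_2^{m+1}.
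\end{equation}

\begin{lemma}\label{cover}
Let $X$ have diameter at most $D$ in a normed space, and let $P$ be a finite-rank projector of norm one. Suppose that $\|(I-P)(\xi-\bar\xi)\|\le\eta D$ for all $\xi,\bar\xi\in X$. Then $X$ is a union of at most $C(\eta,\operatorname{rank}P)$ sets of diameter at most $2\eta D$.
\end{lemma}
\begin{proof}
Cover the finite-dimensional set $PX$ by sets of diameter $\eta D$ and take preimages.
\end{proof}

\section{Regularity of the global attractor}
Given a trajectory, let $U(t,s)$ be the evolution operator of the linear equation $y_{tt}+Ly+a(t)By_t=0$. Its high modes behave parabolically in the time variable $\tau$.

\begin{lemma}\label{prop}
There are $N_0$ and $c>0$ such that, for $N\ge N_0$, $\sigma\geq0$, $\sigma'\in\mathbb R$ and $t>s$,
\[
\|U(t,s)Q_N\|_{\h_{\sigma'}\to\h_{\sigma'+\sigma}}\le C_\sigma\,\delta^{-\sigma/2}e^{-c\mu_{N+1}\delta},\qquad \delta=\tau(t)-\tau(s).
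\]
\end{lemma}
\begin{proof}
We have $\frac d{dt}\rho^2=-2a\|u_t\|_1^2-2(\kappa Bu+f(u),u_t)$ and $\|f(u)\|\le C\rho$. Since $q\geq1$,
\begin{equation}\label{adot}
|\dot a|\le Ca+Ca\|u_t\|_1^2 .
\end{equation}
Let $\ddot y+\ell_jy+a\mu_j\dot y=0$, with $j$ so large that $\mu_j^2/2\le\ell_j\le2\mu_j^2$. For a small fixed $\alpha>0$, the function $Y=\dot y^2+\ell_jy^2+\alpha a\mu_jy\dot y$ is equivalent to $\dot y^2+\mu_j^2y^2$, and
\[
\dot Y=-(2-\alpha)a\mu_j\dot y^2-\alpha a\mu_j\ell_jy^2-\alpha a^2\mu_j^2y\dot y+\alpha\dot a\mu_jy\dot y\le(-c'a\mu_j+C|\dot a|)Y .
\]
By \eqref{adot} and \eqref{diss}, $Y(t)\le Ce^{-c'\mu_j\delta/2}Y(s)$ for all large $j$. The lemma follows.
\end{proof}

\begin{thm}\label{reg}
The attractor $\A$ is bounded in $\h_\sigma$ for every $\sigma<2/q$. If (a) or (b) holds, it is bounded in $\h_\sigma$ for every $\sigma<3$.
\end{thm}
\begin{proof}
Let $N\ge N_0$, $\mu=\mu_{N+1}$ and $\tilde u=Q_Nu+L^{-1}Q_Ng(u)$. The pair $(\tilde u,Q_Nu_t)$ differs from $Q_N\xi$ by at most $C\rho/\mu$ in $\h$. It solves the first-order system generating $U$, with source $(L^{-1}Q_N[g'(u)u_t],0)$. As $g'(u)$ is bounded in every $L^r$, $r<\infty$, this source has norm at most $C_\alpha\rho\mu^{-1+\alpha}$ for every $\alpha>0$.

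Fix $t$ and $\eps=\mu^{-1/q}$. Let $s\le t$ be the last time at which $\rho\le\eps$, or $s=-\infty$ if there is none. On $(s,t)$ we have $\rho\le C\eps^{1-2q}a$. Duhamel's formula and Lemma \ref{prop} give
\[
\|Q_N\xi(t)\|\le C_\alpha\big(\eps+\eps^{1-2q}\mu^{-2+\alpha}+\mu^{-1}\big)\le C_\alpha\mu^{-1/q+\alpha}.
\]
Summation over dyadic ranges of eigenvalues proves the first assertion.

Now assume (a) or (b), so that $\|g(u)\|_1\le Ca$. Either $\tau(s)\to-\infty$ as $s\to-\infty$, or $\rho(s)\to0$ along a sequence $s\to-\infty$. In both cases $U(t,s)Q_{N_0}\xi(s)\to0$ along a sequence. Hence, for $1\le\sigma<3$,
\[
\|Q_{N_0}\xi(t)\|_{\h_\sigma}\le\int_{-\infty}^t\|U(t,s)Q_{N_0}(0,g(u))\|_{\h_\sigma}ds\le C\int_0^\infty\delta^{-(\sigma-1)/2}e^{-c\delta}d\delta<\infty .\qedhere
\]
\end{proof}

\section{Attractors of finite fractal dimension}
In this section (a) or (b) holds. By Theorem \ref{reg}, $\A$ is bounded in $\h_2$. Hence trajectories are uniformly Lipschitz in time with values in $\h$, and $|\dot a|\le Ca$ by \eqref{adot}.

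Let $\xi,\bar\xi$ be two trajectories; bars mark quantities belonging to $\bar\xi$. The difference $W=(w,w_t)=\xi-\bar\xi$ solves
\begin{equation}\label{diff}
w_{tt}+Lw+aBw_t=G:=-(a-\bar a)B\bar u_t-g(u)+g(\bar u).
\end{equation}
Since $|a-\bar a|\le C(\rho+\bar\rho)^{2q-1}\|W\|$, we have
\begin{equation}\label{lip}
\|G\|\le C(\rho+\bar\rho)^{2q-1}\|W\|,\qquad \|W(t)\|\le e^{C(t-s)}\|W(s)\|\quad(t\geq s).
\end{equation}
Let $Q$ be the projector onto the modes with $\ell_j>0$, and put
\[
\E(w)=\|Qw_t\|^2+(LQw,Qw),\qquad k=a\|Qu_t\|_1^2/\rho^2 .
\]
If $\|W\|\le\bar\rho/2$, then $(a-\bar a)^2/a\le C\bar a\|W\|^2/\bar\rho^2$. Multiplying \eqref{diff} by $Qw_t$ and using Young's inequality, we find
\begin{equation}\label{fine}
\frac d{dt}\E(w)\le C(\bar k+\bar\rho^{\,2q})\|W\|^2\qquad\text{whenever }\|W\|\le\bar\rho/2 .
\end{equation}

\subsection*{The non-resonant case}
Assume (a). Let $W^\pm$ be the vector with entries $\dot w_j\pm|\ell_j|^{1/2}w_j$, where $w_j=(w,e_j)$ and $j$ runs over the finitely many indices with $\ell_j<0$. Define $\xi^\pm$ in the same way.

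\begin{lemma}\label{near}
There are $\rho_0,M,C_1>0$ such that no equilibrium has $0<\rho\le\rho_0$, and the following holds for small $\eps$ whenever $\rho,\bar\rho\le\rho_0$ on $[0,T]$.

(i) If $\rho\ge\eps$ on $[0,T]$, then $\int_0^T(a+k)\,dt\le C\log(1/\eps)$. In particular $T\le\eps^{-C}$.

(ii) $\|W(T)\|\le C|W^+(T)|+C\|W(0)\|\exp\big(C\int_0^T(\rho+\bar\rho)^{2q-1}dt\big)$.

(iii) If $\bar\rho\ge\eps$ on $[0,T]$ and $\|W(0)\|\le\eps^{C_1}$, then $\|W(T)\|\le C|W^+(T)|+\eps$.

(iv) If $\rho(0)\le\eps$ and $\rho$ first equals $M\eps$ at a time $t_1\le T$, then $T-t_1\le C\log(1/\eps)$ and $\int_{t_1}^T\rho^{2q-1}dt\le C$.
\end{lemma}
\begin{proof}
\textbf{(i)} Let $\tilde E=E+\alpha a(u_t,(\operatorname{sgn}L)u)$. As $L$ is invertible and $|\dot a|\le Ca$,
\[
\frac d{dt}\tilde E\le-a\|u_t\|_1^2+\alpha a\big(\|u_t\|^2-c\|u\|_2^2+C\|u_t\|\|u\|_2+C\rho^{2q}\|u\|_2^2\big)\le-c'a(\|u_t\|_1^2+\rho^2)
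\]
for small $\alpha$ and $\rho_0$. This excludes nonzero equilibria. Also $|\tilde E|\le C\rho^2$, so $a+k\le-C\frac{d\tilde E}{dt}/(|\tilde E|+\eps^2)$. Integration gives (i).

\textbf{(ii), (iii)} Put $\mathsf n=|W^+|$ and $\mathsf m=(|W^-|^2+\E(w))^{1/2}$, so that $\mathsf m+\mathsf n\asymp\|W\|$. Let $b=\min_j|\ell_j|^{1/2}$. By \eqref{diff} and \eqref{lip},
\[
\dot{\mathsf n}\ge b\mathsf n-C(\rho+\bar\rho)^{2q-1}(\mathsf m+\mathsf n),\qquad \dot{\mathsf m}\le C(\rho+\bar\rho)^{2q-1}(\mathsf m+\mathsf n).
\]
For small $\rho_0$, the cone $\{\mathsf n\ge\mathsf m\}$ is therefore forward invariant, and $\dot{\mathsf n}\ge b\mathsf n/2$ in it. If $W(T)$ lies in the cone, both claims hold. Otherwise $\mathsf n<\mathsf m$ on all of $[0,T]$, and Gronwall's lemma gives (ii).

In the latter case, as long as $\|W\|\le\bar\rho/2$, we have \eqref{fine} and $\frac d{dt}|W^-|^2\le C\bar a\|W\|^2$. Thus $\frac d{dt}\mathsf m^2\le C(\bar a+\bar k)\mathsf m^2$, and (i) yields $\|W\|\le\eps^{C_1-C}$. For large $C_1$ this is less than $\eps/2$, so the estimate persists up to $T$.

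\textbf{(iv)} Write $\rho_1=\rho(t_1)=M\eps$. The equation for $\xi^-$ gives $|\xi^-(t_1)|\le C(M^{-1}+\rho_0^{2q})\rho_1$. Moreover,
\[
2E=\E(u)+\xi^+\cdot\xi^-+O(\rho^{2q+2}),\qquad E(t_1)\le E(0)\le C\eps^2 .
\]
Taking $\bar\xi=0$, we obtain $\mathsf m(t_1)^2\le C(M^{-1}+\rho_0^{2q})\rho_1^2$. For large $M$ and small $\rho_0$, $\xi(t_1)$ lies in the cone. Hence $\rho\asymp\mathsf n$ and $\dot{\mathsf n}\geq b\mathsf n/2$ on $[t_1,T]$, which proves (iv).
\end{proof}

\begin{prop}\label{casea}
Under (a), $\A$ has finite fractal dimension in $\h$.
\end{prop}
\begin{proof}
Call a time interval \emph{inner} if $\rho\le\rho_0$ on it, and \emph{outer} if $\rho\ge\rho_0/2$ on it. The compact set $\{\xi\in\A:\|\xi\|=\rho_0\}$ contains no equilibrium, so $E(\xi)-E(S(1)\xi)\ge c>0$ on it. Since $|\dot\rho|\le C$ and $E$ is bounded, $\rho$ crosses $[\rho_0/2,\rho_0]$ a bounded number of times.

Let $X_i$ consist of the points of $\A$ having a past which splits into at most $i$ inner or outer intervals, with $X_0=\emptyset$. Then $\A=X_i$ for some $i$. We assume $\dim_fX_{i-1}<\infty$ and cover $X_i$ by $\eps^{-C}$ sets of diameter $C\eps$. Let $T$ be the length of the last interval and $\nu=\lceil\log_2(1/\eps)\rceil$.

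\emph{Case 1: the last interval is outer and $T\ge\nu$.} On unit outer intervals, Lemma \ref{prop} and \eqref{lip} give $\|Q_NW(t+1)\|\le C\mu_N^{-1}\|W(t)\|$. Fix $N$ large. By Lemma \ref{cover}, each unit of time halves the diameters at the cost of a bounded factor in the number of sets. We apply this $\nu$ times.

\emph{Case 2: it is outer and $T<\nu$.} It starts in $X_{i-1}$. We sort trajectories by $T$ up to $\eps$ and by the starting point up to $\eps^C$, and use \eqref{lip}.

\emph{Case 3: it is inner and $\rho\ge\eps$ on it.} Then $T\le\eps^{-C}$, and it starts in $X_{i-1}$. We sort by the starting point up to $\eps^{C_1}$, and by $T$ and the final value of $\xi^+$ up to $\eps$. Lemma \ref{near}(iii) applies up to the smaller of two final times, and the Lipschitz bound in time covers the rest.

\emph{Case 4: it is inner and $\rho<\eps$ somewhere on it.} Either the endpoint has norm at most $M\eps$, or Lemma \ref{near}(iv) applies. In the latter event we sort by the integer part of $T-t_1$ and by the final value of $\xi^+$ up to $\eps$. Align the final times of two trajectories of one class. At the later of their two times $t_1$, both have norm at most $C\eps$ by \eqref{lip}. Parts (ii) and (iv) of the lemma show that their endpoints are $C\eps$-close.
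\end{proof}

\subsection*{The resonant case}
Assume (b). If $f'(0)>-\Lambda_1$, then (a) holds as well, so we suppose $\ell_1=0<\ell_2$. Write $u=xe_1+Qu$ and $\beta=2q+1$, and define $R\geq0$ by
\[
R^{2\beta}=\dot x^2+(x^2+\E(u))^\beta .
\]
On $\A$ we have $cR^\beta\le\rho\le CR$, and $\|g(u)\|_1\le Ca\rho^\beta$ by \eqref{g}. Hence
\begin{equation}\label{R}
|\ddot x|\le CR^{2q+\beta},\quad \frac d{dt}\E(u)+2a\|Qu_t\|_1^2\le CR^{2q+\beta}\E(u)^{1/2},\quad \dot R\le CR^{2q+1}.
\end{equation}
The function $Z=\E(u)+R^{2\beta}\le C\rho^2$ satisfies $\dot Z\le-2a\|Qu_t\|_1^2+CR^{2q}Z$. Therefore
\begin{equation}\label{cost}
\int_0^Tk\,dt\le C\log\frac{Z(0)}{Z(T)}+C\int_0^TR^{2q}dt .
\end{equation}
Fix $r_0\ge\sup_\A R$. By \eqref{R} there is $\eta>0$ such that
\begin{equation}\label{slow}
R(t)\le2r\quad\Longrightarrow\quad R(t')\le2R(t)\quad\text{for }t\le t'\le t+\eta r^{-2q}.
\end{equation}
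For $0<r\le r_0$ we use the norm $|W|_r=\|W\|+r^{-2q}|\dot x-\dot{\bar x}|$.

\begin{lemma}\label{step}
Let $I=[t_0,t_1]$ have length at most $\eta r^{-2q}$, and let $R(t_0),\bar R(t_0)\le r$. Then
\begin{equation}\label{step1}
\sup_I|W|_r\le C\exp\Big(C\int_I\bar k\,dt\Big)|W(t_0)|_r .
\end{equation}
If, in addition, $|I|=\eta r^{-2q}$ and $R(t_1),\bar R(t_1)\ge r/2$, then
\begin{equation}\label{step2}
\|Q_NW(t_1)\|\le\eta_N\sup_I\|W\|,
\end{equation}
where $\eta_N\to0$ as $N\to\infty$, uniformly in $r$ and in the trajectories.
\end{lemma}
\begin{proof}
On $I$ we have $R,\bar R\le2r$. The first component of \eqref{diff} gives
\[
\frac d{dt}\big(|x-\bar x|+r^{-2q}|\dot x-\dot{\bar x}|\big)\le Cr^{2q}|W|_r .
\]
With \eqref{fine}, this proves \eqref{step1} up to the first time $t'$ at which $\|W\|\ge\bar\rho/2$. At that time $\rho+\bar\rho\le5\|W\|$. For later $t\in I$, \eqref{R} and \eqref{slow} give
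\[
\E(u(t))^{1/2}\le\E(u(t'))^{1/2}+CR(t')^\beta\le C\rho(t'),
\]
and likewise for $\bar u$. So $\E(w(t))^{1/2}\le C\|W(t')\|$, and Gronwall's lemma completes \eqref{step1}.

Under the additional hypothesis, $R\ge r/4$ on $I$. Take a subinterval of length $\delta r^{-2q}$ with $\delta$ small. At its right end, one of $\E(u)^{1/2}$, $|x|$, $|\dot x|^{1/\beta}$ is at least $cr$. By \eqref{R}, the same quantity is at least $cr/2$ on the whole subinterval. In the third case $|x|\ge c'\delta r$ on half of it. In all cases, $\int a\,dt\ge c\delta^\beta$ over the subinterval, and the same holds for $\bar a$.

Lemma \ref{prop} and Duhamel's formula now give $\|\bar\xi\|_{\h_2}\le Cr$ on the second half of $I$. There $\|G\|\le Cr^{2q}\|W\|$. Duhamel's formula for \eqref{diff} on that half yields \eqref{step2} with $\eta_N=Ce^{-c\mu_N}+C\int_0^\eta e^{-c\mu_N\delta^\beta}d\delta$.
\end{proof}

\begin{prop}\label{caseb}
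Under (b), $\A$ has finite fractal dimension in $\h$.
\end{prop}
\begin{proof}
Let $\nu=\lceil\log(1/\eps)\rceil$. It suffices to cover the points $\xi(T)\in\A$ of norm at least $\eps$. Since $\frac d{dt}R^{-2q}\ge-C$, we have $\int_{-\infty}^TR^{2q}dt=\infty$. Choose the origin of time so that $\int_0^TR^{2q}dt=K\nu$, with $K$ to be fixed. By \eqref{R} and \eqref{cost}, $T\le\eps^{-C_K}$ and $\int_0^Tk\,dt\le C_K\nu$.

Put $t_0=0$ and $t_{i+1}=t_i+\eta r_i^{-2q}$. Let $r_{i+1}$ be the least of $r_i/2$, $r_i$, $2r_i$ which is not below $R(t_{i+1})$. Then $R(t_i)\le r_i\le r_0$. Let $M$ be the last index with $t_M\le T$; then $r_M\ge c\eps$.

Call step $i<M$ \emph{tight} if $r_{i+1}\ge r_i$, and let $M'$ be the number of tight steps. On a tight step $R(t_{i+1})>r_i/2$ and $R\geq r_i/4$, so $M'\le CK\nu$. Every other step halves $r_i$, so $M\le2M'+C\nu$. Finally, $K\nu\le C(M+1)$. For a large fixed $K$ we obtain
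\[
\nu\le M'\le M\le C\nu .
\]

Let $K_i$ be the integer part of the integral of $k$ over $[t_i,\min(t_{i+1},T)]$. Sort the trajectories by $M$, by the sequences $(r_i)$ and $(K_i)$, and by $T$ up to $\eps$. Since $\sum K_i\le C\nu$, there are at most $e^{C\nu}$ classes. Each class has bounded diameter at time $0$.

By \eqref{step1}, step $i$ multiplies a bound for the diameter in the norms $|\cdot|_{r_i}$ by at most $Ce^{CK_i}$. At each tight step we subdivide, using \eqref{step2} and Lemma \ref{cover}. This gains a factor $2\eta_N$ and multiplies the number of sets by at most $C_N$. We end with at most $(CC_N)^{C\nu}$ sets of diameter at most $e^{C\nu}(2\eta_N)^\nu+C\eps$, where $C$ does not depend on $N$. A large fixed $N$ finishes the proof.
\end{proof}

\begin{thm}\label{finite}
Let Assumption \ref{A1} and one of the conditions (a), (b) hold. Then, for every $\sigma<3$, the attractor $\A$ is compact in $\h_\sigma$ and has finite fractal dimension in $\h_\sigma$.
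\end{thm}
\begin{proof}
By Theorem \ref{reg} and interpolation, the identity map on $\A$ is H\"older continuous from $\h$ to $\h_\sigma$. Apply Propositions \ref{casea} and \ref{caseb}.
\end{proof}

\section{An attractor of infinite fractal dimension}
\begin{thm}\label{infinite}
Let $\Omega=(0,\pi)$, $\kappa\ge0$, $\gamma>0$ and $q\ge1$. Let $\Theta(s)\to\infty$ as $s\downarrow0$. There is $f\in C^2(\mathbb R)$ satisfying Assumption \ref{A1}, with
\[
f'(0)=-\Lambda_1,\qquad |f'(s)-f'(0)|\le\Theta(|s|)\,|s|^{4q}\quad\text{for small }s\neq0,
\]
such that $\A$ has infinite fractal dimension in $\h$.
\end{thm}

In this section $\theta$ is the space variable, $e_j=\sin j\theta$ and $\langle\varphi,\varphi'\rangle=\frac2\pi\int_0^\pi\varphi\varphi'\,d\theta$. We have $\mu_j=j^2$, $Q=Q_1$ and $\ell_j=\omega_j^2$, where $\omega_j^2=(j^2-1)(j^2+1+\kappa)$. The frequencies $\omega_j$ are at least $1$ apart, $\omega_j\asymp j^2$ for $j\geq2$, and $\omega_5>24$. Put $a_0(x,y)=\gamma(\pi/2)^q(x^2+y^2)^q$.

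Choose a nondecreasing sequence $\Gamma_n\to\infty$ with $\Gamma_{n+1}/\Gamma_n\to1$ such that, for large $n$, $\Gamma_n\le n$ and $\Gamma_n^4\le\inf_{0<s\le2^{1-n}}\Theta(s)$. For $n\ge n_0$, with $n_0$ large, set
\[
r_n=2^{-n},\qquad v_n=\Gamma_nr_n^{2q}.
\]
When $n$ is understood we write $r=r_n$ and $v=v_n$. The symbol $\tO(X)$ denotes a quantity bounded by $Cn^CX$. Since $\log(1/v)\asymp n$, such factors are absorbed by any positive power of $v$.

Choose integers $n_K$, $K\geq1$, with $n_1\geq n_0$, $n_{K+1}\ge2(n_K+K)$ and $\omega_{5+4K}\le\Gamma_{n_K}^{1/2}$. Put
\[
J_n=\{5,\,5+4i\}\quad\text{if }n=n_K+i,\ 1\le i\le K,\qquad J_n=\{5\}\quad\text{otherwise}.
\]
Thus $e_j(\pi/2)=1$ and $j^2=O(\Gamma_n^{1/2})$ for $j\in J_n$. The phase of mode $5$ will steer the solution at every saddle. The other modes in $J_n$ will store information.

\subsection*{Construction of the nonlinearity}
\textbf{A chain of saddles.} Consider the planar equation
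\begin{equation}\label{planar}
\ddot x+a_0(x,\dot x)\dot x+F(x)=0,
\end{equation}
with $F(x)=-v_n^2(x-r_n)$ for $|x-r_n|\le r_n/10$. In the variables $X=x/r_n$ and $v_nt$, it converges smoothly to $X''=X-1$ as $n\to\infty$. By the stable manifold theorem with parameters, the unstable and stable manifolds of the saddle $r_n$ are graphs $\dot x=p_n^\pm(x)$, and
\[
p_n^\pm(r_nX)/(r_nv_n)\to\pm(X-1)\quad\text{in }C^\infty[0.9,1.1].
\]
Choose a smooth function $p_n$ on $[0.9r,2.2r]$ with
\[
p_n=p_n^+\ \text{ on }[0.9r,1.1r],\qquad p_n=rv\ \text{ on }[\tfrac54r,\tfrac74r],\qquad p_n=p_{n-1}^-\ \text{ on }[1.8r,2.2r].
\]
We also require $p_n\asymp rv$ on $[1.1r,1.8r]$ and $p_n^{(l)}=O(r^{1-l}v)$ for every $l$. Define
\begin{equation}\label{F}
F=-p_np_n'-a_0(x,p_n)p_n\quad\text{on }[0.9r,2.2r].
\end{equation}
This agrees with the linear formula near each saddle. So $F$ is smooth for small $x>0$, and $\dot x=p_n(x)$ is an orbit of \eqref{planar} from $r_n$ to $r_{n-1}$.

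Let $\mathcal S^m$ be the class of smooth functions with $\phi^{(l)}=\tO(r^{1-l}v^m)$ on $[r_n,2r_n]$ for all $l$ and $n$. Then $F\in\mathcal S^2$. The operator $\mathcal T\phi(x)=\langle\phi(xe_1),e_1\rangle$ has the classical Schl\"omilch inverse
\[
\mathcal T^{-1}F(s)=\frac12\frac d{ds}\Big(s\int_0^{\pi/2}F(s\sin\theta)\,d\theta\Big).
\]
This is checked on monomials and extends to $C^1$ functions by density. The operator $\mathcal T^{-1}$ commutes with $s\,d/ds$ and preserves $\mathcal S^m$ for $m\geq2$. Put
\[
\phi_0=\mathcal T^{-1}F,\qquad h(x)=-L^{-1}Q\phi_0(xe_1).
\]
No powers of $n$ occur in the bounds for $F$ and $\phi_0$, and $\|h^{(l)}(x)\|_4=O(r^{1-l}v^2)$ for $x\asymp r$.

\textbf{An oscillating term and a correction.} Fix $0\le\chi\in C_c^\infty(1.3,1.7)$, $\chi\not\equiv0$. Define $\psi=\sum_n\psi_n$, where
\[
\psi_n(s)=rv^3\chi(s/r)\sum_{j\in J_n}\cos(k_js+\tfrac\pi4),\qquad k_j=\frac{\omega_j}{rv}.
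\]
Define $\phi_1\in\mathcal S^4$ by
\[
\mathcal T\phi_1(x)=-\langle\phi_0'(xe_1)h(x),e_1\rangle+\sum_ns_n\chi(x/r_n).
\]
The numbers $s_n=\tO(rv^4)$ are fixed in Step 2 below, by a formula which does not involve $\phi_1$.

Finally, let $g=\phi_0+\phi_1+\psi$ for small $s>0$ and $g=0$ for small $s\le0$. On $[r,2r]$ we have $|g'|\le C\Gamma_n^3r^{4q}$ and $g''=\tO(v/r)\to0$. So $f(s)=-\Lambda_1s+g(s)$ is $C^2$ near $0$ and obeys the required bound. We extend it to a $C^2$ function equal to $s^3$ for $|s|\geq1$.

\begin{lemma}\label{osc}
Let $c_j(x)=\frac2\pi rv^3\chi(x/r)\sqrt{2\pi/(k_jx)}$. For $\frac54r\le x\le\frac52r$ and $\varphi\in V_1$,
\begin{align}
\langle\psi(xe_1),\varphi\rangle&=\sum_{j\in J_n}c_j(x)\cos(k_jx)\,\varphi(\tfrac\pi2)+\tO(rv^{15/4})\|\varphi\|_1,\label{o1}\\
\langle\psi'(xe_1),\varphi\rangle&=-\sum_{j\in J_n}k_jc_j(x)\sin(k_jx)\,\varphi(\tfrac\pi2)+\tO(v^{11/4})\|\varphi\|_1,\label{o2}\\
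\langle\psi''(xe_1),\varphi\rangle&=\tO(r^{-1}v^{3/2})\|\varphi\|_1.\label{o3}
\end{align}
The function $\Psi(x)=\langle\psi(xe_1)+\psi'(xe_1)h(x),e_1\rangle$ is $\tO(rv^6)$ on $[\frac74r,\frac52r]$. On $[\frac54r,\frac74r]$ it is $\tO(rv^{7/2})$ and has a primitive of size $\tO(r^2v^4)$.
\end{lemma}
\begin{proof}
Put $X=x/r$, $\lambda=\omega_j/v$ and $I(\theta)=\int_0^\theta\chi(X\sin\theta')e^{i\lambda X\sin\theta'+i\pi/4}d\theta'$. By stationary phase and van der Corput's lemma \cite[Chapter VIII]{St},
\[
I(\pi)=\chi(X)\sqrt{\tfrac{2\pi}{\lambda X}}\,e^{i\lambda X}+O(\lambda^{-1}),\qquad
|I(\theta)-I(\pi)\mathbf 1_{\theta>\pi/2}|\le C\min\Big(\lambda^{-1/2},\frac1{\lambda|\cos\theta|}\Big).
\]
The last bound has $L^2$-norm $O(\lambda^{-3/4})$. Integrating by parts against $\varphi$ gives \eqref{o1}--\eqref{o3} for $\psi_n$.

The terms $\psi_m$ with $m<n$ vanish. For $m>n$ the phase is non-stationary, and the primitive in $\theta$ of $\psi_m^{(l)}(xe_1)$ is $O(m^Cr^{-1}r_m^{2-l}v_m^{4-l})$, $l\le2$. The sum over $m>n$ fits into the errors.

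For $x\geq\frac74r$ the phase of every $\psi_m$, $m\ge n$, is non-stationary, and each integration by parts gains a factor $v_m$. Three integrations in the first term of $\Psi$ and two in the second give $\tO(rv^6)$. On $[\frac54r,\frac74r]$ the second term is $\tO(rv^4)$. The first is $\tO(rv^{7/2})$ by \eqref{o1}, and it is the derivative of $\langle\int_0^{xe_1}\psi(s)\,ds,1\rangle=\tO(r^2v^4)$.
\end{proof}

\subsection*{Passage of one saddle}
We write
\[
u=xe_1+h(x)+z,\qquad z=\sum_{l\ge2}z_le_l,\qquad \zeta_l=\dot z_l+i\omega_lz_l .
\]
The norms $|\zeta|_0^2=\sum|\zeta_l|^2$ and $|\zeta|_{-1}^2=\sum l^{-2}|\zeta_l|^2$ are equivalent to those of $(z,z_t)$ in $\h$ and $\h_{-1}$. Let
\begin{gather*}
\Phi_l(t)=e^{i\omega_lt-l^2\tau(t)/2},\qquad x_*(t)=\tfrac54r+rvt,\qquad \tau_*(t)=\int_0^ta_0(x_*(s),rv)\,ds,\\
\vartheta_l=\tfrac54rk_l,\qquad b_{n,l}=-\tfrac12e^{i\vartheta_l}\int_0^{1/(2v)}c_l(x_*(s))\,e^{l^2\tau_*(s)/2}ds\quad(l\in J_n),
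\end{gather*}
and $b_{n,l}=0$ for $l\notin J_n$. In this integral $l^2\tau_*=O(l^2/\Gamma_n)=o(1)$. So there is a constant $c_*>0$ with
\begin{equation}\label{b}
|b_{n,l}|=(c_*+o(1))\,\omega_l^{-1/2}rv^{5/2}\qquad(l\in J_n).
\end{equation}

Let $\Sigma_n$ be the set of states with
\[
x=\tfrac54r,\quad|\dot x-rv|\le rv^{4.1},\quad|\zeta|_0\le rv^{1.99},\quad|\zeta|_{-1}\le rv^{2.49},\quad rv^{2.51}\le|\zeta_5|\le\tfrac12|b_{n,5}| .
\]
An \emph{arc in $\Sigma_n$} is a continuous path in $\Sigma_n$ along which $\zeta_5/|\zeta_5|$ takes every value on the unit circle. Put $T_n=\log(1/v_n)/v_{n-1}$.

\begin{lemma}\label{stage}
The numbers $s_n$ can be chosen so that the following holds for all large $n$. Take an arc in $\Sigma_n$ on which
\begin{equation}\label{empty}
|\zeta_j|\le rv^{2.6}\qquad\text{for }j\in J_n\setminus\{5\},
\end{equation}
and take $T_*\in[4T_n,5T_n]$. Then the solutions starting from some subpath reach $\Sigma_{n-1}$ at times $T\in[T_*,T_*+1]$ and form an arc there. Moreover,
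\begin{align}
\zeta_l(T)&=\Phi_l(T)\big(\zeta_l(0)+b_{n,l}\big)+O(rv^{2.7})\qquad(2\le l\le n),\label{kick}\\
\tau(T)&=a_nT+a_n'+O(v^{1/2}),\qquad \tau(T)=O(n/\Gamma_n).\label{label}
\end{align}
Here $a_n=a_0(2r,0)\asymp v/\Gamma_n$, and $a_n'$ depends only on $n$.
\end{lemma}
\begin{proof}
We follow a solution while $t\le8T_n$, $\frac54r\le x\le\frac52r$ and $|\dot x|\le Crv$. Steps 2 and 3 will show that the bound on $\dot x$ is never the first to fail. Note that $T_n=O(n/v)$.

\textbf{Step 1: the reduced equations.} Suppose that $|\zeta|_0\le2rv^{1.99}$, and put $y=h(x)+z$. Then $\|y\|_{C^1}=O(rv^{1.99})$, so $|y|\le Cv^{1.99}xe_1$ pointwise. Also
\[
a=a_0(x,\dot x)(1+O(v^{3.9}))=O(v/\Gamma_n),\qquad \ddot x=O(rv^2),\qquad \tfrac d{dt}a_0(x,\dot x)=O(v^2).
\]
By the definition of $h$ and the bound $g'=\tO(v^2)$,
\begin{equation}\label{z}
z_{tt}+Lz+aBz_t=-Q\psi(xe_1)+O_{L^2}(rv^{3.9}).
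\end{equation}
The right side is $O(rv^3)$ in $L^2$, and $\tO(rv^{7/2})$ in $V_{-1}$ by \eqref{o1}. The homogeneous equation does not increase $|\zeta|_0$ or $|\zeta|_{-1}$. By continuity, therefore,
\begin{equation}\label{zb}
|\zeta|_0\le2rv^{1.99},\qquad|\zeta|_{-1}\le2rv^{2.49}\qquad\text{throughout}.
\end{equation}

Let $G_l$ be the $l$-th coefficient of the right side of \eqref{z}. Then
\[
\dot\zeta_l=i\omega_l\zeta_l-\tfrac12al^2(\zeta_l+\bar\zeta_l)+G_l .
\]
In Duhamel's formula, the term with $\bar\zeta_l$ carries the oscillating factor $e^{-2i\omega_ls}$. Replace $a$ by $a_0(x,\dot x)$ in that term and integrate by parts. Its contribution is $\tO(vl^2\sup|\zeta_l|+\sup|G_l|)$. With \eqref{o1} and \eqref{zb} we get, for $l\le v^{-1/4}$,
\begin{equation}\label{mode}
\zeta_l(t)=\Phi_l(t)\zeta_l(0)-e_l(\tfrac\pi2)\int_0^t\frac{\Phi_l(t)}{\Phi_l(s)}\sum_{j\in J_n}c_j(x)\cos(k_jx)\,ds+\tO(lrv^{11/4}).
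\end{equation}

Next we expand $\langle g(xe_1+y),e_1\rangle$ in $y$. Since $s^3g'''(s)=\tO(r)$ for $0<s\le3r$, the cubic remainder is $O(rv^{5.9})$. By \eqref{o3}, the quadratic term is $O(rv^{5.4})$. The term with $\phi_1'y$ is $O(rv^{5.9})$, and the term with $\phi_0'h$ is cancelled by $\mathcal T\phi_1$. By \eqref{z}, \eqref{zb} and \eqref{o1},
\[
\langle\phi_0'(xe_1)z,e_1\rangle=-\langle h'(x),Lz\rangle=\dot\varsigma+O(rv^{5.4}),\qquad \varsigma:=\langle h'(x),z_t\rangle=O(rv^{4.49}).
\]
Applying \eqref{o2} to the term with $\psi'z$, we arrive at
\begin{multline}\label{x}
\ddot x+a_0(x,\dot x)\dot x+F(x)+\dot\varsigma\\
=-\Psi(x)-s_n\chi(x/r)+\sum_{j\in J_n}k_jc_j(x)\sin(k_jx)\,z(t,\tfrac\pi2)+O(rv^{5.2}).
\end{multline}
For $x\geq\frac74r$ the whole right side is $O(rv^{5.2})$.

\textbf{Step 2: the zone $\frac54r\le x\le\frac74r$.} Here $p_n=rv$ and the right side of \eqref{x} is $\tO(rv^{7/2})$. By \eqref{F} and Gronwall's lemma, $\dot x-rv=\tO(rv^{5/2})$. We may thus use $x$ as the independent variable.

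Let $\mathcal D=\frac12(\dot x^2-r^2v^2)$, so that $d\mathcal D/dx=\ddot x$. We have
\[
a_0(x,\dot x)\dot x+F(x)=m_n(x)\mathcal D+O(r^{-1}|\dot x-rv|^2),
\]
where $m_n(x)=(rv)^{-1}\partial_y\big(ya_0(x,y)\big)|_{y=rv}=o(1/r)$. Put $M(x)=\exp(-\int_x^{7r/4}m_n)=1+o(1)$. Multiply \eqref{x} by $M$ and integrate in $x$. After an integration by parts, $\dot\varsigma$ contributes $O(r^2v^{5.4})$ and $\Psi$ contributes $\tO(r^2v^4)$. Hence $\mathcal D=\tO(r^2v^4)$, and
\begin{equation}\label{track}
\dot x-rv=\tO(rv^3),\qquad x-x_*=\tO(rv^2),\qquad \tau-\tau_*=\tO(v^2).
\end{equation}
In particular, the quadratic error above is $\tO(rv^6)$.

By \eqref{track}, inside the zone we may replace $x,\tau$ by $x_*,\tau_*$ in \eqref{mode}. Note that $k_jx_*(s)=\vartheta_j+\omega_js$ and that $c_j$ vanishes beyond the zone. The terms with frequencies $\omega_l\pm\omega_j\ne0$ gain a factor $\tO(vl^2)$ on integration by parts. The remaining term is $b_{n,l}$. This proves the formula in \eqref{kick} at all times after the zone.

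By \eqref{zb}, the modes $l>v^{-1/4}$ contribute $O(rv^{2.49+1/8})$ to $z(t,\frac\pi2)$. So in the zone, with $t_*=(x-\frac54r)/(rv)$,
\[
z(t,\tfrac\pi2)=\sum_{2\le l\le v^{-1/4}}\frac{e_l(\pi/2)}{\omega_l}\,e^{-l^2\tau_*(t_*)/2}\operatorname{Im}\big(e^{i\omega_lt_*}\zeta_l(0)\big)+z_*(x)+O(rv^{2.61}).
\]
Here $z_*=\tO(rv^{5/2})$ comes from the integrals in \eqref{mode}. It depends neither on the solution nor on $\phi_1$. We now define $s_n=\tO(rv^4)$ by
\[
s_n\int_{5r/4}^{7r/4}M\chi(x/r)\,dx=\int_{5r/4}^{7r/4}M\Big(-\Psi+\sum_{j\in J_n}k_jc_j\sin(k_jx)\,z_*\Big)dx .
\]
With this choice, only the terms containing $\zeta_l(0)$ remain in the integrated form of \eqref{x}. Those with nonzero frequency again gain $\tO(vl^2)$. The term $l=j\ne5$ is $\tO(r^2v^{5.1})$ by \eqref{empty}. Initially $\mathcal D=O(r^2v^{5.1})$. Therefore
\begin{equation}\label{mel}
\mathcal D|_{x=7r/4}=\alpha_n\operatorname{Re}\big(e^{-i\vartheta_5}\zeta_5(0)\big)+O(r^2v^{5.09}),
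\end{equation}
where $\alpha_n=\frac{k_5}{2\omega_5}\int Mc_5e^{-25\tau_*/2}dx\asymp rv^{5/2}$.

Thus $\dot x-rv=O(rv^4)$ at the end of the zone. The arc contains two points $\xi_\pm$ with $\zeta_5=\pm e^{i\vartheta_5}|\zeta_5|$. For these, $\pm(\dot x-rv)\ge crv^{4.01}$ at the end of the zone.

\textbf{Step 3: the saddle.} Put $v'=v_{n-1}$ and
\[
D^u=\dot x-p_n(x)+\varsigma,\qquad D^s=\dot x-p_{n-1}(x)+\varsigma .
\]
For $x\ge\frac74r$, \eqref{F} and \eqref{x} show that each of these, where defined, satisfies
\[
\dot D=-(p'(x)+o(v))D+O(rv^{5.2}),
\]
with the corresponding profile $p$. The solution reaches the box $|x-2r|\le r/5$ in time $O(1/v)$. On entry $D^s\asymp rv$ and $D^u=O(rv^4)$, while $\pm D^u\ge crv^{4.01}$ for $\xi_\pm$. In the box,
\begin{equation}\label{box}
\begin{gathered}
\dot D^u=(1+o(1))v'D^u+O(rv^{5.2}),\qquad \dot D^s=-(1+o(1))v'D^s+O(rv^{5.2}),\\
D^u-D^s=(2+o(1))v'(x-2r).
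\end{gathered}
\end{equation}

At both ends of the box, $p_n$ points inward and has size $\asymp rv$. So leaving the box requires $|D^u|\ge crv$, which takes time at least $2.9T_n$. By then $|D^s|\le rv^{3.8}$. Every exit is therefore transversal. The solution from $\xi_+$ leaves to the right, and that from $\xi_-$ to the left, before time $3.1T_n$. After an exit to the right, $x$ reaches $\frac52r$ transversally in a further time $O(1/v)$. Let $T$ be the time of arrival.

The parameters for which the first exit occurs before $7T_n$ form two disjoint open sets, according to the side of exit. Consider the component containing $\xi_+$. It does not contain $\xi_-$, and the exit time tends to $7T_n$ at its endpoint between them. Since $T$ is continuous on this component, there is a subpath on which $T$ runs from $T_*$ to $T_*+1$ without leaving that interval.

On this subpath, $D^s(T)=O(rv^{4.2})$ by \eqref{box}. Together with \eqref{zb}, this gives the first four conditions defining $\Sigma_{n-1}$. Next, $\tau(T)=O(n/\Gamma_n)$, so $|\Phi_5(T)|=v^{o(1)}$. By \eqref{kick} and \eqref{b},
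\[
rv^{5/2+o(1)}\le|\zeta_5(T)|\le2|b_{n,5}|\le\tfrac12|b_{n-1,5}| .
\]
Moreover, $\arg\zeta_5(T)$ is within $\pi/6+o(1)$ of $\omega_5T+\arg b_{n,5}$. As $\omega_5>24$, the final states form an arc in $\Sigma_{n-1}$.

\textbf{Step 4: proof of \eqref{label}.} The stay in the box lasts at least $3.9T_n$. Integrate \eqref{box} forward for $D^s$, which is positive on entry, and backward for $D^u$, which is positive on exit. Both stay above $-Crv^{4.2}$. Also $|D^u|\le rv^{2.9}$ during the first half of the stay, and $|D^s|\le rv^{2.9}$ during the second.

By the last identity in \eqref{box}, $x\le2r-rv$ is possible only before the midpoint, and $x\ge2r+rv$ only after it. On these two ranges $p_n\geq crv^2$ and $p_{n-1}\geq crv^2$, respectively. Hence $\dot x=p(x)(1+O(v^{0.9}))$ on both, with the corresponding profile $p$.

Now $a=a_0(x,0)(1+O(v^2))$ and $|a_0(x,0)-a_n|\le Cv|x-2r|/r$. The times at which $|x-2r|\le rv$ contribute $\tO(v)$ to $\int(a-a_n)\,dt$. Consequently
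\[
\tau(T)-a_nT=\int_{5r/4}^{2r-rv}\frac{a_0(x,0)-a_n}{p_n(x)}\,dx+\int_{2r+rv}^{5r/2}\frac{a_0(x,0)-a_n}{p_{n-1}(x)}\,dx+O(v^{1/2}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Fix a large $K$ and a much larger $N$. Start from the arc in $\Sigma_N$ on which $\dot x=r_Nv_N$, $\zeta_5$ runs over the circle of radius $\frac12|b_{N,5}|$, and all other $\zeta_l$ vanish. Apply Lemma \ref{stage} for $n=N,N-1,\dots,n_K+1$.

Condition \eqref{empty} holds at each step. Indeed, if $j\in J_n\setminus\{5\}$, then $b_{m,j}=0$ for $n<m\le2n$. At level $\min(2n,N)$, $\zeta_j$ is zero or at most $r_{2n}v_{2n}^{1.99}$ in modulus. Summing the errors in \eqref{kick}, we find that on $\Sigma_n$
\begin{equation}\label{small}
\zeta_j=O(r_nv_n^{2.7}).
\end{equation}

For $n>n_K+K$ take $T_*=4T_n$. In each of the last $K$ steps take
\[
T_*=4T_n+i_nv_n^{-0.9},\qquad i_n\in\mathbb Z,\quad 0\le i_n\le v_n^{-0.1}.
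\]
For each sequence $(i_n)$ select one resulting solution, which ends in $\Sigma_{n_K}$. From now on $r=r_{n_K}$, $v=v_{n_K}$, and $o(1)$ refers to $K\to\infty$. There are at least $v^{-K/10}$ sequences. Since $K=O(n_K^{1/4})$, in the last $K$ steps we have $r_n=rv^{o(1)}$ and $v_n=v^{1+o(1)}$.

Take two different sequences. Let $n$ be the last step in time at which they differ, and let $j\in J_n\setminus\{5\}$. Denote by $\Delta$ the increment of $\tau$ from $\Sigma_n$ to $\Sigma_{n_K}$. By \eqref{label}, the two values of $\Delta$ differ by at least $v^{0.1+o(1)}$. Also $j^2\Delta=O(j^2Kn/\Gamma_n)=o(n)$, so $e^{-j^2\Delta/2}=v^{o(1)}$. By \eqref{kick} and \eqref{small}, the final state satisfies
\[
|\zeta_j|=|b_{n,j}|\,e^{-j^2\Delta/2}+O(rv^{2.69}).
\]
In view of \eqref{b}, the two values of $|\zeta_j|$ differ by at least $rv^{2.6+o(1)}$. The two final states have the same $x$, and their values of $\dot x$ differ by at most $2rv^{4.1}$. Their distance in $\h$ therefore exceeds $4rv^3$.

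All these solutions start in a bounded set independent of $N$ and run for a time at least $4T_N$, which tends to infinity with $N$. For large $N$, their final states lie within $rv^3$ of $\A$. So $\A$ contains at least $v^{-K/10}$ points at mutual distances greater than $2rv^3$. It follows that
\[
\dim_f\A\ \ge\ \limsup_{K\to\infty}\frac{\frac K{10}\log(1/v)}{\log(1/(rv^3))}=\lim_{K\to\infty}\frac K{10}\cdot\frac{2q}{1+6q}=\infty .\qedhere
\]
\end{proof}

\begin{remark}
An exponential attractor contains $\A$ and has finite fractal dimension. The semigroup of Theorem \ref{infinite} therefore has none, although it has a compact absorbing set \cite{YZ}.

Theorems \ref{finite} and \ref{infinite} identify the optimal flatness condition in the class $f'(0)\ge-\Lambda_1$. They do not decide whether the exponent $2q$ in (a) can be lowered. Nor do they cover the resonant values $f'(0)=-\Lambda_j$, $j\ge2$, or the dimensions $d\geq5$.
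\end{remark}

\end{document}
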